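\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[On Kametaka's conjecture]{On Kametaka's conjecture for the Yablonskii--Vorob'ev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Yablonskii--Vorob'ev polynomials $T_n(x)$ describe the rational solutions of the second Painlev\'e equation. Kametaka conjectured that they are irreducible, apart from a possible factor $x$, and checked this for $n\leq 23$. We prove the conjecture for all $n$ outside a set of density zero. For every $n$, we show that each non-zero root of $T_n$ has degree $\gg n^2$, so that the number of irreducible factors is absolutely bounded. The proofs combine the product formula with a root separation estimate derived from the Painlev\'e equation and a description of the $p$-adic clusters of roots.
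\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Yablonskii--Vorob'ev polynomials, irreducibility, root separation, Painlev\'e equations\\
Math Subject Classification 2020: 11R09, 11C08, 33E17, 34M55}

\section{Introduction and main results}

\subsection{Kametaka's conjecture}

Yablonskii~\cite{yab} and Vorob'ev~\cite{vor} expressed the rational solutions of the second Painlev\'e equation through a sequence of polynomials that now bear their names. We use the normalization
\begin{equation} \label{eq:toda}
T_0=1,\qquad T_1=x,\qquad T_{n+1}T_{n-1}=xT_n^2+T_nT_n''-(T_n')^2 .
\end{equation}
The next terms are
\[
T_2=x^3-1,\qquad T_3=x^6-5x^3-5,\qquad T_4=x^{10}-15x^7-175x .
\]
Each $T_n$ is a monic integer polynomial with simple roots, of degree
\[
N=\frac{n(n+1)}{2}.
\]
It vanishes at $0$ precisely when $n\equiv 1 \pmod 3$.

\begin{definition}
For $n\geq 2$, let $T_n^{\ast}=T_n/x$ if $n\equiv 1\pmod 3$, and $T_n^{\ast}=T_n$ otherwise.
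\end{definition}

Kametaka~\cite{kam} conjectured that $T_n^{\ast}$ is always irreducible over $\Q$, and confirmed this by computer for $n\leq 23$. Several arithmetic properties of the sequence have been found since. Roberts~\cite{roberts} determined the discriminants, Kaneko and Ochiai~\cite{ko} studied the coefficients and their reduction modulo primes, and Roffelsen~\cite{rof} proved that the non-zero roots are irrational. We are not aware of an earlier proof of irreducibility for infinitely many $n$. Our first result settles the conjecture for almost all $n$.

\begin{theorem} \label{main}
Let $B>0$. The number of integers $2\leq n\leq X$ for which $T_n^{\ast}$ is reducible over $\Q$ is $\ll_B X/(\log X)^B$.
\end{theorem}

We do not obtain the conjecture for every $n$. However, the following bound admits no exceptions, and its order of magnitude is best possible.

\begin{theorem} \label{deg}
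There is an absolute constant $c_1>0$ such that, for every $n\geq 2$, every irreducible factor of $T_n^{\ast}$ has degree at least $c_1n^2$. In particular, $T_n^{\ast}$ has at most $1/c_1$ irreducible factors.
\end{theorem}

\begin{remark}
Many authors use $Q_n(z)=\kappa^NT_n(z/\kappa)$, where $\kappa^3=-4$. Both theorems carry over. Indeed, let $\alpha\neq0$ be a root of $T_n$. The prime $2$ is unramified in $\Q(\alpha)$ by Theorem~\ref{rob} below, so $-4\alpha^3$ is not a cube in $\Q(\alpha^3)$. Hence $\kappa\alpha$ has degree $3[\Q(\alpha^3):\Q]\geq[\Q(\alpha):\Q]$.
\end{remark}

\subsection{An irreducibility criterion}

Theorem~\ref{deg} leads to a criterion that only involves the primes close to $n$.

\begin{theorem} \label{crit}
There is an absolute constant $c_2>0$ with the following property. Let $n\geq 2$ and $R\geq 1$, and assume that
\begin{equation} \label{eq:two}
2=(p_1-p_1')+\cdots+(p_s-p_s')
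\end{equation}
with primes $p_i,p_i'\in[n-R,n+R]$, not necessarily distinct. If $sR^2\leq c_2n$, then $T_n^{\ast}$ is irreducible.
\end{theorem}

For example, a single pair of twin primes within distance $\sqrt{c_2n}$ of $n$ suffices. To pass to Theorem~\ref{main}, let
\[
E(y,h;q)=\max_{(a,q)=1}\Big|\sum_{\substack{y<p\leq y+h\\ p\equiv a \bmod q}}\log p-\frac{h}{\varphi(q)}\Big| .
\]
By Koukoulopoulos~\cite[Theorem~1.1]{kou}, for fixed $\varepsilon,B>0$ we have
\begin{equation} \label{eq:kou}
\int_X^{2X}\sum_{q\leq Q}E(y,h;q)\,dy\ll_{\varepsilon,B}\frac{hX}{(\log X)^B},
\qquad h\leq X,\quad 1\leq Q^2\leq hX^{-1/6-\varepsilon}.
\end{equation}

\begin{proof}[Deduction of Theorem~\ref{main} from Theorem~\ref{crit}]
It suffices to count $n\in[X,2X)$ for a large integer $X$. Put $h=\lfloor X^{1/4}\rfloor$ and $Q=(\log X)^2$. Let $g$ be the greatest common divisor of the differences of the primes in $(n,n+h]$, with $g=0$ if there are fewer than two such primes. Note that $g$ is even.

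Assume first $g=2$, and fix a positive difference $d$. The differences generate the group $2\Z/d\Z$, so $2$ is congruent modulo $d$ to a sum of fewer than $d/2$ of them. Adding at most $h$ terms $\pm d$, we obtain \eqref{eq:two} with $s\leq 2h$ and $R=h$. Since $2h^3\leq c_2n$, the polynomial $T_n^{\ast}$ is irreducible.

If $g=0$ or $g>Q$, the interval contains at most $h/Q+1$ primes, so $E(n,h;1)\geq h/2$. If $4\leq g\leq Q$, these primes miss a reduced residue class modulo $g$, so $E(n,h;g)\geq h/Q$. As $E(y,h;q)$ is constant for $y\in[n,n+1)$, estimate \eqref{eq:kou} with $B+2$ in place of $B$ shows that these cases occur for $\ll_B X/(\log X)^B$ values of $n$.
\end{proof}

\subsection{Outline of the method}

The use of $p$-adic valuations of roots together with primes in short intervals goes back to Schur; see Coleman~\cite{col} and Filaseta~\cite{fil}, and Grosu and Grosu~\cite{gg} for certain Wronskians of Hermite polynomials. In the classical examples, one prime already produces a $p$-adic factor of almost full degree. In our case all ramified primes are smaller than $2n$, while the degree is about $n^2/2$, so we have to use many primes at once.

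In \S~\ref{sep} we show that the roots of a rational factor must take nearly their proportional share of the roots of $T_n$ in $p$-adic discs, on average over the discs and over $p$. This rests on the positivity of the adelic energy, a principle familiar from work of Baker and Rumely~\cite{br} and of Favre and Rivera-Letelier~\cite{frl}. In \S~\ref{clus} we find many discs in which a factor can only take a multiple of $p$ roots. For a factor of small degree, the resulting rounding errors are too large.

\section{Auxiliary results} \label{aux}

From now on all implied constants are absolute, $\Vert\cdot\Vert$ is the distance to the nearest integer, and $\omega$ is a primitive cube root of unity. For each prime $p$ we fix an embedding of $\overline{\Q}$ into $\overline{\Q}_p$, and write $v_p$ for the valuation with $v_p(p)=1$.

The rational function $w=T_{n-1}'/T_{n-1}-T_n'/T_n$ solves the second Painlev\'e equation, which in our normalization reads
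\begin{equation} \label{eq:p2}
w''=2w^3-4xw-4n .
\end{equation}
Moreover, we have the bilinear relation
\begin{equation} \label{eq:hir}
T_n''T_{n-1}-2T_n'T_{n-1}'+T_nT_{n-1}''=0 .
\end{equation}
Both facts can be found, up to rescaling the variable, in~\cite{fou}.

For a power series $F(t)=\sum_k h_kt^k$ with $h_0=1$ and partitions $\lambda,\mu$, define the skew Schur function
\[
s_{\lambda/\mu}[F]=\det(h_{\lambda_i-\mu_j-i+j})_{i,j},\qquad s_\lambda[F]=s_{\lambda/\emptyset}[F].
\]
It vanishes unless $\mu\subseteq\lambda$. Let $\delta_n=(n,n-1,\ldots,1)$ be the staircase partition. The product of its hook lengths is
\[
H_n=\prod_{j=1}^{n}(2j-1)^{n+1-j}.
\]

\begin{theorem}[Kajiwara, Ohta~\cite{kaj}] \label{schur}
Let $\Gamma_x(t)=\exp(xt+t^3/3)$. Then
\[
T_n(x)=H_n\,s_{\delta_n}[\Gamma_x].
\]
\end{theorem}

Let $\chi$ be the irreducible character of the symmetric group $S_N$ attached to $\delta_n$, and let $C_j$ be the class of products of $j$ disjoint $3$-cycles. By the Frobenius character formula and the hook formula, Theorem~\ref{schur} can be written as
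\begin{equation} \label{eq:char}
T_n(x)=\sum_{0\leq j\leq N/3}\frac{|C_j|\,\chi(C_j)}{\chi(1)}\,x^{N-3j}.
\end{equation}
Hence the set of roots is stable under multiplication by $\omega$. Since the coefficient of $x^{N-3j}$ has modulus at most $N^{3j}$, every complex root has modulus at most $2N$.

From the discriminant formula in~\cite{roberts} we only need the following.

\begin{theorem}[Roberts] \label{rob}
The discriminant of $T_n$ is a non-zero integer whose prime divisors are odd and at most $2n-1$.
\end{theorem}

\begin{lemma} \label{unit}
Let $m\geq 1$ and $p>2m-1$. Then the difference of any two roots of $T_{m-1}T_m$ is a $p$-adic unit. These roots are unramified over $\Q_p$, and the non-zero ones are units.
\end{lemma}

\begin{proof}
For two roots of the same polynomial, apply Theorem~\ref{rob}. If $T_m(\beta)=0$, then $T_{m+1}(\beta)T_{m-1}(\beta)=-T_m'(\beta)^2$ by \eqref{eq:toda}, so $T_{m-1}(\beta)$ is a unit. This gives the first claim. The others follow from Hensel's Lemma and by considering $\beta-\omega\beta$.
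\end{proof}

We refer to~\cite[\S~2.7]{jk} for the $p$-core of a partition $\lambda$, its $p$-quotient $(\lambda^{(0)},\ldots,\lambda^{(p-1)})$, and their description on an abacus. We will use the classical identities
\begin{equation} \label{eq:cop}
s_\lambda[FG]=\sum_{\mu\subseteq\lambda}s_\mu[F]\,s_{\lambda/\mu}[G]
\end{equation}
and
\begin{equation} \label{eq:lit}
s_{\lambda/\mu}[G(t^p)]=
\begin{cases}
\pm\prod_{i=0}^{p-1}s_{\lambda^{(i)}/\mu^{(i)}}[G], & \text{if $\lambda,\mu$ have the same $p$-core},\\
0, & \text{otherwise};
\end{cases}
\end{equation}
see~\cite[Chapter~I, \S~5, in particular Example~24]{mac}. Cores and quotients were applied to the coefficients of Wronskian polynomials by Bonneux, Dunning and Stevens~\cite{bds}.

\begin{lemma} \label{abacus}
Let $p\leq 2n+1$ be an odd prime and write
\begin{equation} \label{eq:ab}
2n+1=(2a+1)p+2b,\qquad a\geq 0,\quad 0\leq b<p.
\end{equation}
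The $p$-quotient of $\delta_n$ consists of $p-b$ copies of $\delta_a$ and $b$ copies of $\delta_{a+1}$. Its $p$-core is $\delta_r$, where $r=\min\{u,p-1-u\}$ and $u$ is the least non-negative residue of $n$ modulo $p$.
\end{lemma}

\begin{proof}
Place beads at $1,3,\ldots,2n-1$ on an abacus with $p$ runners. On each runner they occupy every second level, starting at level $0$ or $1$. So the corresponding component of the quotient is $\delta_k$, where $k$ is the number of beads of positive level on that runner. The beads of positive level are the $ap+b$ consecutive odd numbers from $p$ to $2n-1$, which gives the first claim.

Now push all beads to the lowest free levels and discard the full rows. There remain the residues of $1,3,\ldots,2u-1$ modulo $p$. If $2u<p$, they represent $\delta_u$. Otherwise they are $0,1,\ldots,2u-p-1$, followed by $2u-p,2u-p+2,\ldots,p-2$, and they represent $\delta_{p-1-u}$.
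\end{proof}

For congruences of the following type, compare~\cite{ko}.

\begin{lemma} \label{cong}
If a prime $p\geq 5$ divides $n(n+1)$, then $T_n\equiv x^N \pmod p$.
\end{lemma}

\begin{proof}
Both $\delta_n$ and the partition $(N)$ have empty $p$-core. By the Brauer--Robinson Theorem~\cite[6.1.21]{jk}, the character $\chi$ lies in the same $p$-block as the trivial character. Thus the coefficient of $x^{N-3j}$ in \eqref{eq:char} is congruent to
\[
|C_j|=\frac{N}{3^j}\cdot\frac{(N-1)\cdots(N-3j+1)}{j!},\qquad j\geq 1 .
\]
The last fraction is an integer, and $p$ divides $N$.
\end{proof}

The last lemma of this section is a variant of Schnirelmann's argument on sums of two primes.

\begin{lemma} \label{primes}
There is an absolute constant $\gamma>0$ such that, if $P$ is large and $1/P\leq\theta\leq\gamma$, at least half of the primes $p\in(P,2P]$ satisfy $\Vert\theta p\Vert\geq\gamma$.
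\end{lemma}

\begin{proof}
Otherwise the set $\mathcal{S}$ of primes in $(P,2P]$ with $\Vert\theta p\Vert<\gamma$ has at least $P/(3\log P)$ elements. Let $\varrho(d)$ count the representations of $d$ as a difference of two of them. The upper bound sieve~\cite[Theorem~3.11]{hr} gives
\[
\varrho(d)\ll \frac{|d|}{\varphi(|d|)}\cdot\frac{P}{(\log P)^2},\qquad d\neq0,
\]
whence $\sum_d\varrho(d)^2\ll P^3/(\log P)^4$. By the Cauchy--Schwarz inequality, $\mathcal{S}-\mathcal{S}$ has at least $c_0P$ elements, with $c_0>0$ absolute. They all satisfy $|d|\leq P$ and $\Vert\theta d\Vert<2\gamma$. For $\gamma\leq 1/4$, the number of such integers is at most
\[
(2\theta P+2)(4\gamma/\theta+1)\leq 4\theta P\,(4\gamma/\theta+1)\leq 20\gamma P .
\]
This is a contradiction if $\gamma<c_0/20$.
\end{proof}

\section{Root separation and an inequality for factors} \label{sep}

Let $n\geq 2$, and let $Z$ be the set of roots of $T_n$. For a prime $p$ put
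\[
\tau_p=\frac{4}{3(p-1)} .
\]

\begin{proposition} \label{separ}
Let $\alpha,\beta\in Z$ be distinct. Then $|\alpha-\beta|\gg n^{-4/3}$, and $v_p(\alpha-\beta)\leq\tau_p$ for every prime $p$.
\end{proposition}

\begin{proof}
We pass to coordinates in which \eqref{eq:p2} is regular at a pole, as in Okamoto's spaces of initial values~\cite{oka}. Put $L=T_{n-1}'/T_{n-1}$, $\nu=4n-2$ and $V=w'-w^2+2x$. Equations \eqref{eq:p2} and \eqref{eq:hir} become
\[
V'=-2wV-\nu,\qquad V=2x+2L'.
\]
By the first of these, the function $\mathcal{H}=V^2/2+(w^2-2x)V+\nu w$ satisfies $\mathcal{H}'=-2V$. By the second, $\mathcal{H}+2x^2+4L$ is therefore constant. The substitution $x\mapsto\omega x$ multiplies this expression by $\omega^2$, so the constant is $0$. Define
\[
\xi=1/w,\qquad \eta=w^2V+\nu w=-2x^2-4L-V^2/2+2xV .
\]
Then $V=\xi^2\eta-\nu\xi$, and differentiation gives
\begin{equation} \label{eq:sys}
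\xi'=-1+\xi^2U,\qquad \eta'=(\nu-2\xi\eta)U,\qquad\text{where } U=2x+\nu\xi-\xi^2\eta .
\end{equation}

Since $T_{n-1}$ and $T_n$ are coprime by Lemma~\ref{unit}, every $\alpha\in Z$ is a zero of $\xi$ at which $L$, $V$ and $\eta$ are regular. Hence $V(\alpha)=0$. By \eqref{eq:hir} we have $L(\alpha)=T_n''(\alpha)/(2T_n'(\alpha))$, so that
\begin{equation} \label{eq:eta}
\eta(\alpha)=-2\alpha^2-4\sum_{\beta\in Z\setminus\{\alpha\}}\frac{1}{\alpha-\beta}.
\end{equation}

Now let $|\cdot|$ be either the complex absolute value or $p^{-v_p}$. Fix $\alpha\in Z$, and let $d$ be its distance to $Z\setminus\{\alpha\}$. Choose an algebraic number $M$ with
\[
|M|=\max\{1,\ |\alpha|^{1/2},\ |\nu|^{1/3},\ |\eta(\alpha)|^{1/4}\},
\]
and substitute $x=\alpha+z/M$. As functions of $z$, the pair $\tilde\xi=M\xi$, $\tilde\eta=\eta/M^4$ satisfies \eqref{eq:sys} with $\nu$ replaced by $\nu/M^3$ and $x$ replaced by $\alpha/M^2+z/M^3$. We have $\tilde\xi(0)=0$, and the four parameters
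\[
\nu/M^3,\qquad \alpha/M^2,\qquad 1/M^3,\qquad \tilde\eta(0)
\]
have absolute value at most $1$.

In the complex case, Cauchy's existence theorem shows that $\tilde\xi$ is holomorphic and absolutely bounded on a disc of absolute radius about $0$. Hence $\tilde\xi=-z+O(z^2)$ has no zero in $0<|z|<\rho$, for some absolute $\rho>0$. In the $p$-adic case, all derivatives of $\tilde\xi$ at $0$ are integer polynomials in the four parameters. So
\[
\tilde\xi=-z+\sum_{k\geq 2}e_k\frac{z^k}{k!},\qquad |e_k|\leq 1 .
\]
Here we put $\rho=p^{-1/(p-1)}$. For $0<|z|<\rho$ the series converges and its first term strictly dominates, so again there is no zero. In both cases we conclude
\[
d\geq\rho/|M| .
\]

In the $p$-adic case, $d\leq 1$ and \eqref{eq:eta} gives $|M|\leq d^{-1/4}$. Thus $d\geq\rho^{4/3}=p^{-\tau_p}$. In the complex case we may assume $d\leq 1$. Then $|\alpha|\leq 2N$ and \eqref{eq:eta} give $|M|\ll N^{1/2}d^{-1/4}$, and so $d\gg N^{-2/3}\geq n^{-4/3}$.
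\end{proof}

Let $A\in\Z[x]$ be a monic factor of $T_n$ of degree $K=\theta N$, with set of roots $I\subseteq Z$. For $\Delta\subseteq Z$ define the discrepancy
\[
D(\Delta)=|I\cap\Delta|-\theta|\Delta| .
\]
For $\tau>0$, the relation $v_p(\alpha-\beta)\geq\tau$ is an equivalence relation on $Z$. Denote the set of its classes by $\mathcal{P}_p(\tau)$, and put
\[
J_p=\int_0^{\tau_p}\sum_{\Delta\in\mathcal{P}_p(\tau)}D(\Delta)^2\,d\tau .
\]

\begin{proposition} \label{energy}
We have
\begin{equation} \label{eq:energy}
\sum_{p\leq 2n}J_p\log p\ll K\log n .
\end{equation}
\end{proposition}

\begin{proof}
Write $D_\alpha=D(\{\alpha\})$. Then $\sum_\alpha D_\alpha=0$ and $S:=\sum_\alpha D_\alpha^2=K(1-\theta)\leq K$. The products of $\alpha-\beta$ over the pairs $\alpha\neq\beta$ in $I\times I$, in $I\times(Z\setminus I)$ and in $(Z\setminus I)\times(Z\setminus I)$ are non-zero rational integers. By Theorem~\ref{rob} they have no prime divisor above $2n$. The product formula for these three integers gives
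\begin{equation} \label{eq:pf}
\sum_{p\leq 2n}\log p\sum_{\alpha\neq\beta}D_\alpha D_\beta\,v_p(\alpha-\beta)
=\sum_{\alpha\neq\beta}D_\alpha D_\beta\log|\alpha-\beta| .
\end{equation}
Since $0\leq v_p(\alpha-\beta)\leq\tau_p$, the inner sum on the left equals
\[
\int_0^{\tau_p}\Big(\sum_{\Delta\in\mathcal{P}_p(\tau)}D(\Delta)^2-S\Big)d\tau=J_p-\tau_pS .
\]

For the right hand side, choose $\rho\gg n^{-4/3}$ such that the closed complex discs of radius $\rho$ about the roots are disjoint. Spread the mass $D_\alpha$ uniformly over the circle $|z-\alpha|=\rho$. This defines a signed measure $\sigma$ of total mass zero, whose logarithmic energy is non-negative by~\cite[Lemma~I.1.8]{st}. In other words,
\[
0\geq\iint\log|z-z'|\,d\sigma(z)\,d\sigma(z')=\sum_{\alpha\neq\beta}D_\alpha D_\beta\log|\alpha-\beta|+S\log\rho .
\]
Inserting both facts into \eqref{eq:pf} and using Mertens' estimate, we obtain
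\[
\sum_{p\leq 2n}J_p\log p\leq S\Big(\sum_{p\leq 2n}\tau_p\log p-\log\rho\Big)\ll K\log n. \qedhere
\]
\end{proof}

\section{The $p$-adic clusters of roots} \label{clus}

In this section $p\geq 5$ is a prime with $p<2n+1<p^2$, and $a,b,r$ are as in Lemma~\ref{abacus}. In particular $2a+1<p$ and $2r-1<p$.

\subsection{An expansion of $T_n$}

Choose $\pi$ with $\pi^3=p$ and put $y=x^p/\pi^2$. Then $\Gamma_x(t)=F(t)G(t^p)$, where
\[
F(t)=\exp\Big(xt+\frac{x^pt^p}{p}+\frac{t^3}{3}+\frac{t^{3p}}{3p}\Big),\qquad G(t)=\Gamma_y(-t/\pi).
\]
Let $\lambda=\delta_n$, and let $k(\mu)=\sum_i|\mu^{(i)}|$ denote the size of the $p$-quotient of a partition $\mu$. From Theorem~\ref{schur}, \eqref{eq:cop}, \eqref{eq:lit} and the homogeneity of Schur functions we get
\begin{equation} \label{eq:exp}
\frac{\pi^{k(\lambda)}}{H_n}\,T_n(x)=\sum_\mu\pm\,\pi^{k(\mu)}\,s_\mu[F]\prod_{i=0}^{p-1}s_{\lambda^{(i)}/\mu^{(i)}}[\Gamma_y],
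\end{equation}
where $\mu\subseteq\lambda$ runs through the partitions with $p$-core $\delta_r$. We claim that
\begin{equation} \label{eq:int}
s_\mu[F]\in\Z_p[x],\qquad s_{\lambda^{(i)}/\mu^{(i)}}[\Gamma_y]\in\Z_p[y].
\end{equation}
Indeed, the Artin--Hasse series $\mathcal{A}(t)=\exp(\sum_{e\geq0}t^{p^e}/p^e)$ has coefficients in $\Z_p$, and $F(t)$ agrees with $\mathcal{A}(xt)\mathcal{A}(t^3)^{1/3}$ modulo $t^{p^2}$. The first determinant only involves coefficients of $F$ of index at most $2n-1<p^2$. The second only involves coefficients of $\Gamma_y$ of index at most $2a+1<p$.

The only term in \eqref{eq:exp} with $k(\mu)=0$ comes from $\mu=\delta_r$. As $F\equiv\Gamma_x$ modulo $t^p$, this term is a $p$-adic unit times
\begin{equation} \label{eq:lead}
T_r(x)\,T_a(y)^{p-b}\,T_{a+1}(y)^b .
\end{equation}

\subsection{Primes between $\sqrt{2n+1}$ and $2n$}

For a non-zero root $\beta$ of $T_aT_{a+1}$, put $m_\beta=p-b$ if $T_a(\beta)=0$ and $m_\beta=b$ if $T_{a+1}(\beta)=0$. Define
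\[
\Delta_\beta=\{\alpha\in Z:\ v_p(\alpha^p/\pi^2-\beta)>0\}.
\]
By Lemma~\ref{unit} these sets are pairwise disjoint, and their elements have valuation $2/(3p)$.

\begin{proposition} \label{cluster}
Assume $p\geq 11$. Then $|\Delta_\beta|=pm_\beta$. If $\Delta_\beta$ is not empty, it belongs to $\mathcal{P}_p(\tau)$ whenever
\begin{equation} \label{eq:range}
\frac{2}{3p}<\tau\leq\frac{11}{12p}.
\end{equation}
Moreover, the number of roots in $\Delta_\beta$ of any factor of $T_n$ over $\Q$ is divisible by $p$.
\end{proposition}

\begin{proof}
Choose $x_0$ with $x_0^p=\pi^2\beta$. For rational $\tau$ in the range \eqref{eq:range}, consider the Gauss valuation of the disc $v_p(x-x_0)\geq\tau$, given by
\[
v\Big(\sum_j e_j(x-x_0)^j\Big)=\min_j\,(v_p(e_j)+j\tau).
\]
We have $v(x)=2/(3p)$, and $v(x^p-x_0^p)=p\tau$ because $p\tau<1$. Hence
\[
\ell:=v(y-\beta)=p\tau-\tfrac23\in(0,\tfrac14],\qquad v(y)=0 .
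\]
By Lemma~\ref{unit}, the one of $T_a(y),T_{a+1}(y)$ that vanishes at $y=\beta$ has valuation $\ell$, the other has valuation $0$, and $v(T_r(x))\leq 2/(3p)$. So \eqref{eq:lead} has valuation at most
\[
m_\beta\ell+\frac{2}{3p}<m_\beta\ell+\frac1{12}.
\]
In a term of \eqref{eq:exp} with $k=k(\mu)\geq 1$, at most $k$ of the partitions $\mu^{(i)}$ are non-empty. Thus at least $m_\beta-k$ factors of the product are divisible by $y-\beta$. By \eqref{eq:int}, the term has valuation at least
\[
\frac k3+(m_\beta-k)\ell\geq m_\beta\ell+\frac1{12}.
\]
By the $p$-adic Rouch\'e Theorem, $T_n$ has as many zeros in the disc as \eqref{eq:lead}. The latter are the $p$ solutions of $x^p=x_0^p$, each with multiplicity $m_\beta$.

So the disc contains exactly $pm_\beta$ roots, whatever the value of $\tau$. Since the discs are nested, they all contain the same roots, also for irrational $\tau$ in \eqref{eq:range}. Their union is the disc $v_p(x-x_0)>2/(3p)$, which is also described by $v_p(x^p/\pi^2-\beta)>0$. This proves the first two claims.

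Finally, the field $\Q_p(\beta,\pi)$ has value group $\frac13\Z$, and $\Delta_\beta$ is stable under conjugation over it. An element of valuation $2/(3p)$ has degree divisible by $p$ over this field. The last claim follows.
\end{proof}

\subsection{Primes close to $n$}

\begin{proposition} \label{near}
Assume $p<2n+1<3p$. Let $A\in\Z[x]$ be a monic factor of $T_n^{\ast}$ of degree $K$. Then
\[
-1\leq K-p\,v_p(A(0))\leq\frac{(n-p)(n-p+1)}{2}.
\]
\end{proposition}

\begin{proof}
Here $a=0$ and $k(\lambda)=v_p(H_n)=b=(2n+1-p)/2$. The asserted upper bound equals $N-pb$. Formula \eqref{eq:exp} becomes
\[
T_n(x)=\frac{H_n}{p^b}\sum_\mu\pm\,p^{k(\mu)}x^{p(b-k(\mu))}s_\mu[F].
\]
Applying the Gauss valuation of the disc $v_p(x)\geq1/p$ and using \eqref{eq:int}, we get $\sum_{\alpha\in Z}\min\{v_p(\alpha),1/p\}\geq b$. With the notation $\epsilon(\alpha)=1-pv_p(\alpha)$, this reads
\begin{equation} \label{eq:plus}
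\sum_{\alpha\in Z\setminus\{0\}}\max\{\epsilon(\alpha),0\}\leq N-pb .
\end{equation}

Next we show that $v_p(T_n^{\ast}(0))=b$. Let $m\in\{n-1,n,n+1\}$ with $m\not\equiv1\pmod 3$. By Lemma~\ref{abacus}, the partition $\delta_m$ has empty $3$-core, and its $3$-quotient consists of staircases $\delta_{j}$ with $2j-1\leq(2m-1)/3<p$. Apply \eqref{eq:lit} for the prime $3$ to $\Gamma_0(t)=\exp(t^3/3)$. Since $s_{\delta_j}[e^{t/3}]=3^{-j(j+1)/2}/H_j$, we see that $T_m(0)/H_m$ is a $p$-adic unit. Hence
\[
v_p(T_m(0))=v_p(H_m)=b+m-n .
\]
This proves the claim if $n\not\equiv1\pmod 3$. Otherwise it follows from the identity $T_n'(0)^2=-T_{n+1}(0)T_{n-1}(0)$, a consequence of \eqref{eq:toda}.

Therefore the sum of $\epsilon(\alpha)$ over all non-zero roots is at least $N-1-pb$. By \eqref{eq:plus}, the sum of its negative terms is at least $-1$. So every subsum lies between $-1$ and $N-pb$. The subsum over the roots of $A$ is $K-pv_p(A(0))$.
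\end{proof}

\section{Proof of Theorem~\ref{deg}}

After decreasing $c_1$, we may assume that $n$ is large. Let $A$ be a monic irreducible factor of $T_n^{\ast}$, and keep the notation $K,\theta,I,D,J_p$ of \S~\ref{sep}. We may assume $\theta\leq\gamma$, with $\gamma$ from Lemma~\ref{primes}.

Consider a prime $p$ with
\begin{equation} \label{eq:prange}
n^{3/5}\leq p\leq 2n^{9/10}.
\end{equation}
Proposition~\ref{cluster} applies to it, and $a\geq n/(2p)\geq 2$. Each of $T_a$ and $T_{a+1}$ has at least $a^2/2$ non-zero roots $\beta$. Since $p$ divides $|I\cap\Delta_\beta|$, we have
\[
|D(\Delta_\beta)|\geq p\,\Vert\theta m_\beta\Vert .
\]
The range \eqref{eq:range} has length $1/(4p)$ and lies in $(0,\tau_p)$. As $\Vert\theta(p-b)\Vert+\Vert\theta b\Vert\geq\Vert\theta p\Vert$, we infer
\begin{equation} \label{eq:Jp}
J_p\geq\frac{1}{4p}\cdot\frac{a^2}{2}\cdot p^2\big(\Vert\theta(p-b)\Vert^2+\Vert\theta b\Vert^2\big)
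\geq\frac{n^2}{64p}\,\Vert\theta p\Vert^2 .
\end{equation}
We distinguish three cases.
\begin{itemize}
\item Case 1: $n^{-7/10}\leq\theta\leq\gamma$.
\item Case 2: $\theta<n^{-7/10}$ and $K>n^{1/2}$.
\item Case 3: $K\leq n^{1/2}$.
\end{itemize}
The first will give $K\gg n^2$, and the other two will turn out to be impossible.

\subsection{Case 1}

Let $P\in[n^{7/10},n^{9/10}]$ be a power of $2$. Lemma~\ref{primes} and \eqref{eq:Jp} give
\[
\sum_{P<p\leq 2P}J_p\log p\gg n^2 .
\]
There are $\gg\log n$ such $P$. So \eqref{eq:energy} yields $n^2\log n\ll K\log n$, as required.

\subsection{Case 2}

Put $P=\min\{1/(4\theta),\,n^{9/10}\}$. The primes $p\in(P,2P]$ satisfy \eqref{eq:prange} and $\Vert\theta p\Vert=\theta p$. Hence \eqref{eq:Jp} and \eqref{eq:energy} imply
\[
n^2\theta^2P^2\ll K\log n\leq\theta n^2\log n ,
\]
that is, $\theta P^2\ll\log n$. On the other hand, $n^{-3/2}<\theta<n^{-7/10}$ gives
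\[
\theta P^2\geq\min\{n^{7/10}/16,\ n^{3/10}\},
\]
a contradiction.

\subsection{Case 3}

We first observe that
\begin{equation} \label{eq:units}
v_p(\alpha)=0\qquad\text{for all }\alpha\in I\text{ and all primes }p>2K+1 .
\end{equation}
Indeed, Proposition~\ref{separ} gives $v_p(\alpha)\leq v_p(\alpha-\omega\alpha)\leq\tau_p<1/K$, whereas a positive valuation of a number of degree $K$ is at least $1/K$.

Now let $p$ satisfy \eqref{eq:prange}, and let $0<\tau\leq 2/(3p)$. The set $\Delta=\{\alpha\in Z: v_p(\alpha)\geq\tau\}$ contains every $\Delta_\beta$. So it is a member of $\mathcal{P}_p(\tau)$ with
\[
|\Delta|\geq\frac{a^2p^2}{2}\geq\frac{N}{8}.
\]
By \eqref{eq:units} it does not meet $I$. Thus $|D(\Delta)|\geq K/8$ and $J_p\gg K^2/p$. Summing over $p$, we obtain $K^2\log n\ll K\log n$ from \eqref{eq:energy}. So $K$ is absolutely bounded.

By St\o rmer's Theorem~\cite{sto}, the greatest prime factor $p$ of $n(n+1)$ tends to infinity with $n$. Hence $p>2K+1$ for large $n$. By Lemma~\ref{cong}, all roots of $T_n$ have positive valuation at this prime. This contradicts \eqref{eq:units} and completes the proof of Theorem~\ref{deg}.

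\section{Proof of Theorem~\ref{crit}}

We take $c_2\leq 1/16$, so that $n\geq 16$ and $R\leq n/4$. Then Proposition~\ref{near} applies to every prime in $[n-R,n+R]$.

Assume $T_n^{\ast}$ is reducible. Let $A$ be a monic irreducible factor of degree $K\leq N/2$, and put $\vartheta=K/n^2$. Theorem~\ref{deg} gives $c_1\leq\vartheta\leq 1/3$, whence
\begin{equation} \label{eq:far}
\Vert 2\vartheta\Vert\geq\min\{2c_1,\,1/3\}.
\end{equation}
Let $p=n-u$ be a prime with $|u|\leq R$. By Proposition~\ref{near}, the integer $v_p(A(0))$ differs by at most $R^2/p$ from
\[
\frac Kp=\frac Kn+\vartheta u+\frac{\vartheta u^2}{p}.
\]
Since $p\geq 3n/4$, it follows that
\[
\Big\Vert\frac Kn+\vartheta(n-p)\Big\Vert\leq\frac{4R^2}{3p}\leq\frac{2R^2}{n}.
\]
Thus any two primes $p,p'$ in the interval satisfy $\Vert\vartheta(p-p')\Vert\leq 4R^2/n$. Now \eqref{eq:two} yields
\[
\Vert2\vartheta\Vert\leq\frac{4sR^2}{n}\leq 4c_2 .
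\]
For sufficiently small $c_2$ this contradicts \eqref{eq:far}, and the theorem is proved.

\section{Final comments}

Kametaka's conjecture remains open for the indices not covered by Theorem~\ref{crit}. Standard conjectures on primes in short intervals predict that there are only finitely many of them. It would be enough to know that, for all large $n$, the differences of the primes in $(n,n+n^{1/4}]$ have greatest common divisor $2$. However, Proposition~\ref{near} no longer restricts $K$ modulo $p$ once $|n-p|$ is much larger than $\sqrt n$, and the known results on primes in all short intervals do not reach this scale.

A different route would be to improve the constant in Theorem~\ref{deg}, which we have made no attempt to optimize. As $T_n$ has degree $(1/2+o(1))n^2$, a positive answer to the following question would prove the conjecture for all large $n$.

\begin{problem}
Does the degree bound of Theorem~\ref{deg} hold for all large $n$ with some $c_1>1/4$?
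\end{problem}

\end{document}
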